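\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\SL}{\mathrm{SL}_2\C}
\newcommand{\maps}{\colon\thinspace}
\DeclareMathOperator{\tr}{tr}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[subsection]{Remark}

\begin{document}

\title{Non-triviality of the $A$-polynomial via cabling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The $A$-polynomial of a non-trivial knot in $S^3$ is never a power
  of $L-1$.  The standard proofs of this start from
  $\SU$-representations of infinitely many Dehn surgeries on the knot.
  We give a short proof which starts from less: each non-trivial knot
  has one irreducible $\SU$-representation with traceless meridian.
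  Applying this to cables replaces the holonomy perturbation argument
  behind the earlier proofs with a few lines of group theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ with exterior $N$ and group $G=\pi_1(N)$,
and let $\mu,\lambda\in G$ be its meridian and longitude.  Call
$(m,l)\in\C^*\times\C^*$ an \emph{eigenvalue pair} of $K$ if some
representation $\rho\maps G\to\SL$ has
\[
\rho(\mu)=\begin{pmatrix} m&0\\0&m^{-1}\end{pmatrix}
\qquad\text{and}\qquad
\rho(\lambda)=\begin{pmatrix} l&0\\0&l^{-1}\end{pmatrix}.
\]
Up to finitely many points, these pairs form a plane curve.  Its
equation $A_K(M,L)$ is the $A$-polynomial of Cooper, Culler, Gillet,
Long and Shalen \cite{CCGLS}.  Abelian representations supply the line
$L=1$, and for the unknot there is nothing else.  One calls $A_K$
non-trivial if it has a factor beyond the $L-1$ arising in this way.

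The subject of this note is the following theorem of Dunfield and
Garoufalidis \cite{DG}, found independently by Boyer and Zhang
\cite{BZ}.

\begin{theorem}\label{main}
  If $K$ is a non-trivial knot in $S^3$, then $A_K$ vanishes at a
  point $(m,l)\in\C^*\times\C^*$ with $l\neq1$.  In particular, $A_K$
  is non-trivial and is not a power of $L-1$.
\end{theorem}

Apart from textbook facts, our proof uses one result, due to
Kronheimer and Mrowka.

\begin{theorem}[{\cite[Corollary 7.17]{KM3}}]\label{input}
  The group of a non-trivial knot in $S^3$ has a homomorphism to $\SU$
  with non-abelian image which sends a meridian to a matrix of trace
  zero.
\end{theorem}

This is a deep theorem, proved with sutured instanton homology.  We do
not reprove it, so the argument here is not free of gauge theory.
However, Theorem~\ref{input} provides just one representation of each
knot group, and says nothing about the longitude or about
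deformations.  For $K$ itself it gives one eigenvalue pair, and
isolated pairs are invisible to $A_K$.  The task in
Theorem~\ref{main} is to make the boundary eigenvalues vary, and that
is done below by hand.

The idea is to vary the knot.  Adjoining to $G$ a $q$-th root $t$ of
$\mu\lambda^q$ gives the group of a cable of $K$.  When $q$ is even,
the representation which Theorem~\ref{input} gives for this cable
cannot send $t$ and $\lambda$ to commuting matrices.  Both of them
commute with $\mu\lambda^q$, which must therefore go to $\pm I$.
Taking $q=2!,3!,4!,\dots$ then produces infinitely many eigenvalue
pairs of $K$, all off the line $L=1$.

\subsection{Connection to earlier proofs}

The proofs in \cite{DG,BZ}, and Boden's refinement \cite{Bo}, quote
the Dehn surgery theorem of \cite{KM2}: for $|r|\le2$, the $r$-surgery
on a non-trivial knot has an $\SU$-representation with non-cyclic
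image.  That theorem already contains the required infinite family.
Its proof has two layers.  The first is the non-vanishing of a
gauge-theoretic invariant.  The second is the construction, for each
slope, of a holonomy perturbation which would remove every flat
connection on the $0$-surgery if the theorem failed.  The later
methods of \cite{KM3} simplify the first layer, freeing it from
contact topology and from the work of Feehan and Leness.  Collin's
proof of non-triviality \cite{Co} works with holonomy perturbations
directly.

The main simplification here is that the second layer disappears.  The
proof of Theorem~\ref{input} does not pass through the Dehn surgery
theorem, and we use only its statement.  Nor does the saving depend on
the newer methods: by Remark~\ref{zero}, the unperturbed flat
connection known since \cite{KM1} is enough.

The remaining steps are also shorter than in \cite{DG}.  One
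divisibility argument replaces the lemma on subgroups of
$\mathbb Z^2$, the check of irreducibility, and the separate treatment
of powers of $L-1$.  The dimension bound, which \cite{DG} derives from
Schl\"afli's formula or from Hatcher's theorem on boundary slopes, is
proved by evaluating one cup product.

\subsection{Acknowledgments}

Several ideas are borrowed.  Obtaining a curve from infinitely many
$\SU$ eigenvalue pairs is the strategy of \cite{DG,BZ}, and Boden
\cite{Bo} uses highly divisible surgery coefficients to dispose of
roots of unity.  Lemma~\ref{finite} is well known, and the proof given
is the usual isotropy argument for Goldman's pairing \cite{Go,Si}.
The presentation of a cable group is classical, as is the observation
that the cabling slope is central in an irreducible representation of
a cable space.  Ni and Zhang \cite{NZ} and Sivek and Zentner
\cite[\S4]{SZ} analyze representations of cables in this way,
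obtaining information about the cable from its companion.  Passing to
a cable in order to detect the unknot appears, for other invariants,
in \cite{He,IS}.  What we have not found in the literature is the use
of Theorem~\ref{input} on cables to produce the infinite family for
the companion.

\section{Proofs}

First we fix the definition, which is that of \cite{CCGLS,DG}.  Write
$X(N)$ and $X(\partial N)$ for the $\SL$ character varieties, and
$r\maps X(N)\to X(\partial N)$ for restriction.  Sending $(m,l)$ to
the character of the corresponding diagonal representation defines a
surjection $p\maps\C^*\times\C^*\to X(\partial N)$ with fibers
$\{(m,l),(m^{-1},l^{-1})\}$.  As $X$ runs over the irreducible
components of $X(N)$, let $C$ be the union of the closures of those
images $r(X)$ which have dimension one.  Then $A_K$ is a defining
polynomial of the curve $p^{-1}(C)$.  Conventions about repeated
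factors do not affect Theorem~\ref{main}.

\begin{lemma}\label{finite}
  All but finitely many eigenvalue pairs of $K$ are zeros of $A_K$.
\end{lemma}

\begin{proof}
  Every eigenvalue pair lies in $p^{-1}(r(X))$ for one of the finitely
  many components $X$.  If $r(X)$ has dimension $0$ this set has at
  most two points, and if $r(X)$ has dimension $1$ then $A_K$ vanishes
  on it.  It remains to exclude dimension $2$.

  Suppose $r(X)$ has dimension $2$.  A representation with
  $\tr\rho(\mu)\ne\pm2$ can be diagonalized on $\pi_1(\partial N)$, so
  the eigenvalue pairs are Zariski dense in $\C^*\times\C^*$.  Thus
  the map $\rho\mapsto(m,l)$ is dominant on some component $D$ of the
  algebraic set of representations with $\rho(\mu)$ and
  $\rho(\lambda)$ diagonal.  By generic smoothness, it is a submersion
  at some smooth point $\rho$ of $D$.

  For a path $\rho_s$ in $D$ with $\rho_0=\rho$, the function
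  $u(g)=\frac{d}{ds}\big|_{s=0}\,\rho_s(g)\rho(g)^{-1}$ satisfies
  $u(gh)=u(g)+\rho(g)u(h)\rho(g)^{-1}$.  Since $m$ and $l$ can be
  varied independently, there are two such functions $u$ and $v$ with
  \[
  u(\mu)=v(\lambda)=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
  \qquad\text{and}\qquad u(\lambda)=v(\mu)=0 .
  \]
  Their cup product
  $c(g,h)=\tr\big(u(g)\rho(g)v(h)\rho(g)^{-1}\big)$ is a $2$-cocycle
  on $G$ with coefficients in $\C$.  The $2$-cycle
  $[\mu|\lambda]-[\lambda|\mu]$ represents the image of $[\partial N]$
  in $H_2(G)$, which is zero because $\partial N$ bounds $N$.  Hence
  $c(\mu,\lambda)=c(\lambda,\mu)$.  But $c(\mu,\lambda)=2$ and
  $c(\lambda,\mu)=0$, a contradiction.
\end{proof}

For $q\ge1$, let $K_q$ be a simple closed curve on $\partial N$ in the
class $\mu\lambda^q$, regarded as a knot in $S^3$.  It is a $q$-strand
cable of $K$.

\begin{lemma}\label{cable}
  The group of $K_q$ is $G_q=\langle G,t\mid t^q=\mu\lambda^q\rangle$,
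  and $t\lambda^{-1}$ is a meridian.  If $K$ is non-trivial, so is
  $K_q$.
\end{lemma}

\begin{proof}
  Let $V$ be the solid torus with $S^3=N\cup V$, and let $t$ be the
  generator of $\pi_1(V)$ represented by $\lambda$.  Removing a thin
  open tube around $K_q$ leaves copies of $N$ and $V$ which meet in an
  annulus parallel to $K_q$.  The core of this annulus represents
  $\mu\lambda^q$ in $N$ and $t^q$ in $V$, so van Kampen's theorem
  gives the presentation.

  On $\partial N$, the curve $\lambda$ can be drawn to cross $K_q$
  exactly once.  Diverting it around the tube on the $N$ side gives
  $\lambda\in G$, and diverting it on the $V$ side gives $t$.  The two
  detours together circle the tube once, so $t\lambda^{-1}$ is a
  meridian.

  Finally, $\mu\lambda^q$ generates $H_1(N)$ and so has infinite
  order.  Thus $G_q$ is an amalgamated product and contains $G$.  If
  $K$ is non-trivial, then $G$ is not cyclic by Dehn's lemma, and
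  hence neither is $G_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $K$ be non-trivial.  The heart of the proof is:

  \begin{claim}\label{claim}
    For each even $q>0$, the knot $K$ has an eigenvalue pair $(m,l)$
    with $m^2\neq1$ and $m^2l^{2q}=1$.
  \end{claim}

  Granting this for the moment, take $q=n!$ for $n=2,3,4,\dots$.  A
  fixed pair $(m,l)$ with $m^2\ne1$ satisfies $m^2l^{2q}=1$ for only
  finitely many of these $q$.  Indeed, if it does so for two of them,
  then $l$ is a root of unity, and for all large $n$ the equation
  reads $m^2=1$.  So the claim yields infinitely many distinct
  eigenvalue pairs.  None has $l=1$, as that would also force $m^2=1$.
  By Lemma~\ref{finite}, one of them is a zero of $A_K$, which proves
  the theorem.

  We turn to the claim.  By Lemma~\ref{cable} and
  Theorem~\ref{input}, there is a homomorphism $\rho\maps G_q\to\SU$
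  with non-abelian image and $\tr\rho(t\lambda^{-1})=0$.  The trace
  condition says that $\rho(t\lambda^{-1})^2=-I$.

  First, $\rho(\mu)\ne\pm I$.  Otherwise $\rho(G)\subset\{\pm I\}$,
  since the conjugates of $\mu$ generate $G$.  The image of $\rho$
  would then lie in the abelian group generated by $\rho(t)$ and $-I$.

  Second, $\rho(t)$ and $\rho(\lambda)$ do not commute.  If they did,
  then as $q$ is even we would have
  \[
  \rho(\mu)=\rho(t)^q\rho(\lambda)^{-q}=\rho(t\lambda^{-1})^q=\pm I .
  \]

  Now the element $t^q=\mu\lambda^q$ commutes with both $t$ and
  $\lambda$, so its image has non-abelian centralizer in $\SU$.  Every
  element of $\SU$ other than $\pm I$ has a circle as its centralizer.
  Therefore $\rho(\mu\lambda^q)=\pm I$.  Diagonalizing the commuting
  unitary matrices $\rho(\mu)$ and $\rho(\lambda)$ gives an eigenvalue
  pair with $m\neq\pm1$ and $ml^q=\pm1$, as claimed.
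\end{proof}

\begin{rmk}\label{zero}
  Theorem~\ref{input} can be replaced by the older fact that the
  $0$-surgery on a non-trivial knot has an
  $\mathrm{SO}_3$-representation with $w_2\ne0$ \cite{KM1}.
  Equivalently, the knot group has an $\SU$-representation sending the
  longitude to $-I$.  This is the unperturbed case of what the proof
  in \cite{KM2} needs for perturbed flat connections.

  To see that it suffices, note that $t^q$ is a parallel of $K_q$ and
  $\lambda$ is null-homologous in $N$, so the longitude of $K_q$ is
  $t^q(t\lambda^{-1})^{-q}$.  A representation $\rho$ sending this to
  $-I$ has non-abelian image, and so $\rho(\mu)\ne\pm I$ as before.
  If $\rho(t)$ and $\rho(\lambda)$ do not commute, we get the
  conclusion of Claim~\ref{claim}.  If they do, then
  $\rho(\lambda)^q=-I$, and we get an eigenvalue pair with $l^q=-1$.
  This equation also excludes $l=1$, and a fixed $l$ satisfies it for
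  only finitely many $q=n!$.  Lemma~\ref{finite} then finishes the
  proof as above.
\end{rmk}

\end{document}
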